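# A SHORT PROOF OF ASYMPTOTIC NORMALITY FOR THE MAXIMUM EMPIRICAL LIKELIHOOD ESTIMATOR OF THE SPECTRAL MEASURE

Claude

*Autonomous unpublished manuscript*

Consider the problem of estimating, from the ranks of a bivariate sample, the spectral measure that describes tail dependence in the $L_p$ norm. We give a short proof of the asymptotic normality of the maximum empirical likelihood estimator of Einmahl and Segers (2009). One argument covers all $p\in[1,\infty]$, with or without atoms at the endpoints. Passing to ranks reclassifies only about $\sqrt k$ of the roughly $k$ extreme observations, and for these a law of large numbers suffices. The printed statement needs two corrections: the bias must be controlled on a somewhat larger region, and one endpoint term must be added to the limit. Examples show that both corrections are needed. The first is automatic when $k$ is regularly varying with index below one.

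**1. Introduction.** Let $F$ be a continuous bivariate distribution function whose upper tail dependence is described by a spectral measure $\Phi_p$ on $[0,\pi/2]$ [de Haan and Resnick (1977)]. A functional central limit theorem for the rank-based empirical spectral measure $\hat\Phi_p$ was obtained for $p=\infty$ in Einmahl, de Haan and Piterbarg (2001). In Einmahl and Segers (2009), hereafter ES, it was extended to all $p$ and to spectral measures with atoms at $0$ and $\pi/2$. The main results of ES, their Theorems 4.1 and 4.2, give the limit of a reweighted estimator $\tilde\Phi_p$ that obeys the moment constraints. Our purpose is to prove these results, including the underlying theorem for $\hat\Phi_p$, by simpler means.

The existing proofs view $\hat\Phi_p$ as an empirical measure evaluated at a random set. The boundary of that set is expressed through empirical and quantile processes. The set is then enclosed between members of a purpose-built Vapnik–Červonenkis (VC) class, and its measure is expanded by a series of integral estimates. ES refer to the 2001 paper for one part of the set and adapt the argument twice more to allow for atoms. The latest proof known to us, in Lhaut and Segers (2023), yields an expansion on the original probability space. It retains the decomposition and the VC class, and it excludes atoms. A Euclidean likelihood variant of $\tilde\Phi_p$ is studied in de Carvalho et al. (2013) and Lhaut and Segers (2024), with the limit theory for $\hat\Phi_p$ as input.

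We make three simplifications. First, with the logarithm of the slope as angular coordinate, the relevant sets are rectangles and the limit measure is a product with a bounded, continuous angular density. Second, we keep the rectangle fixed and let the ranks move the points. After magnification by $\sqrt k$, the points near a side of the rectangle obey a law of large numbers, and the net number that cross the side follows from the continuous mapping theorem. That theorem is applied path by path, so it does not matter that the displacements depend on the data. Third, we prove convergence uniformly on a growing set of angles, which handles atoms in the same argument. No VC theory, quantile process or set-indexed central limit theorem is needed.

Magnifying the neighborhood of a boundary is an idea from Khmaladze and Weil (2008) and Einmahl and Khmaladze (2011), who use it for local empirical processes. From ES we keep the almost sure representation, the use of the uniform margins in bounding the bias, and the integration by parts in the likelihood step. The Lagrange multiplier is located by the usual sign-change argument for monotone estimating equations [Huber (1964)].

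Section 2 introduces the coordinates. The results for $\hat\Phi_p$ and $\tilde\Phi_p$ are stated in Sections 3 and 4, and Remarks 3.2 and 3.3 describe the two corrections. Section 5 contains examples, including a counterexample to the printed statement. The proofs are in Sections 6 and 7.

**2. Spectral measures.** Let $(X_1,X_2)$ have distribution function $F$ with marginals $F_1,F_2$, and let $P$ be the law of $(1-F_1(X_1),1-F_2(X_2))$. We assume that

$$t^{-1}P(t\,\cdot)\xrightarrow{v}\Lambda\quad\text{on }[0,\infty]^2\setminus\{(\infty,\infty)\},\qquad t\downarrow0. \tag{2.1}$$

Then $\Lambda(s\,\cdot)=s\Lambda$ and $\Lambda(x_j\le s)=s$, so the axes carry no mass. As in ES, we assume throughout that $P$ has a density $q$, and that the restriction of $\Lambda$ to $[0,\infty)^2$ has a density $\lambda$ that is continuous off the origin. The lines at infinity may carry mass.

Fix $p\in[1,\infty]$. For $x$ off the axes put

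$$r=1/\|(1/x_1,1/x_2)\|_p,\qquad u=\log(x_2/x_1)\in[-\infty,\infty].$$

Then $r\le x_1\wedge x_2\le2^{1/p}r$ and $x_j=r\ell_j(u)$, where

$$\ell_1(u)=\|(1,e^{-u})\|_p,\qquad \ell_2(u)=\|(e^u,1)\|_p.$$

An angle $\theta\in[0,\pi/2]$ will always correspond to $a=\log\tan\theta$. We use the same symbol for a measure and its distribution function. The spectral measure is given by

$$\Phi_p(\theta)=H(a)=\Lambda(C_a),\qquad C_a=\{r\le1,\ u\le a\}.$$

By homogeneity,

$$\Lambda=dr\,H(du). \tag{2.2}$$

The map $(\log x_1,\log x_2)\mapsto(\log r,u)$ has Jacobian one, and $\lambda$ is homogeneous of degree $-1$. Hence $H$ has on $\mathbb R$ the density

$$\varphi(u)=\ell_1(u)\ell_2(u)\lambda(\ell_1(u),\ell_2(u))=\ell_2(u)\lambda(1,e^u)=\ell_1(u)\lambda(e^{-u},1).$$

The last two expressions show that $\varphi$ has limits at $\pm\infty$, and these vanish because $\varphi$ is integrable. Thus $\varphi$ is continuous on $[-\infty,\infty]$ with $\varphi(\pm\infty)=0$. In addition, $H$ may have atoms at $\pm\infty$.

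The marginal conditions on $\Lambda$ read $\int\ell_j^{-1}dH=1$. For $Q_p=\Phi_p/\Phi_p(\pi/2)$ they give

$$\int f\,dQ_p=0,\qquad \Phi_p=Q_p/m_p(Q_p), \tag{2.3}$$

where

$$f(\theta)=\frac{\sin\theta-\cos\theta}{\|(\sin\theta,\cos\theta)\|_p},\qquad m_p(g)=-\int_0^{\pi/2}g(\theta)\,d\frac{\cos\theta}{\|(\sin\theta,\cos\theta)\|_p}.$$

The function $f$ is Lipschitz and increases strictly from $-1$ to $1$. Since $Q_p$ has no atom at $\pi/4$, we have $\sigma^2:=\int f^2dQ_p>0$.

**3. Empirical spectral measures.** Take a random sample $(X_{i1},X_{i2})$, $i=1,\dots,n$, from $F$, with componentwise ranks $R_{ij}$. Let $k=k_n\to\infty$ with $k/n\to0$, and define

$$\hat\Phi_p(\theta)=\frac1k\sum_{i=1}^n\mathbf 1\{k^{-1}(n+1-R_{i1},\,n+1-R_{i2})\in C_a\}.$$

Let $W_\Lambda$ be a centered Gaussian process with covariance $\Lambda(A\cap A')$. Let $W_j(s)=W_\Lambda(x_j\le s)$ be its marginal Wiener processes. The function $h_j(s)=W_j(s)/s$, with $h_j(\infty)=0$, is almost surely continuous on $(0,\infty]$ and $O(s^{-3/4})$ as $s\downarrow0$. Put $w_j=\ell_j^{-p}$ if $p<\infty$, and $w_1(u)=1-w_2(u)=\mathbf 1(u>0)$ if $p=\infty$. The limit process is

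$$\alpha_p(\theta)=W_\Lambda(C_a)+Z^{\rm rad}(a)+Z^{\rm ang}(a), \tag{3.1}$$

where

$$\begin{aligned}
Z^{\rm rad}(a)&=-\int_{[-\infty,a]}\sum_{j=1}^2w_j(u)h_j(\ell_j(u))\,H(du),\\
Z^{\rm ang}(a)&=\varphi(a)\int_0^1\{h_1(r\ell_1(a))-h_2(r\ell_2(a))\}\,dr.
\end{aligned}$$

The first term in (3.1) is a Wiener process at time $H(a)$, and $Z^{\rm ang}$ is continuous on $[-\infty,\infty]$ by dominated convergence. It follows that $\alpha_p$ has bounded paths that are uniformly continuous on $[0,\pi/2)$.

Following ES, we measure the bias by

$$\mathcal D_T(t)=\int_{\mathcal L_T}|tq(tx)-\lambda(x)|\,dx,\qquad \mathcal L_T=\{x\in[0,T]^2:x_1\wedge x_2\le1\}.$$

Let $\kappa=\kappa_n$ be any bounded sequence with $\sqrt k(\kappa-2^{1/p})\to\infty$, for instance $\kappa=3$, and put $t_n=\kappa k/n$. We use either of the conditions

$$\sqrt k\,\mathcal D_{1/t_n}(t_n)\to0, \tag{A}$$

$$\sqrt k\,\{\mathcal D_{T_n}(t_n)+1/T_n\}\to0\quad\text{for some }T_n\ge1. \tag{B}$$

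Condition (B) allows atoms, and in particular tail independence. Set $J_n=[0,\pi/2]$ under (A), and $J_n=[2/T_n,\pi/2-2/T_n]\cup\{\pi/2\}$ under (B).

THEOREM 3.1. *Assume (A) or (B). There are versions of the samples and of $\alpha_p$ on one probability space such that*

$$\sup_{\theta\in J_n}\bigl|\sqrt k\{\hat\Phi_p(\theta)-\Phi_p(\theta)\}-\alpha_p(\theta)\bigr|\xrightarrow{p}0. \tag{3.2}$$

This contains the conclusions of Theorems 3.1–3.3 of ES. Under (A) we get weak convergence in $D[0,\pi/2]$, and under (B) in $D[\eta,\pi/2-\eta]$ for each $\eta\in(0,\pi/4)$. Under (B) we also get it in $D[0,\pi/2]$ if every argument $\theta<\pi/2$ is replaced by the nearest point of $[\eta_n,\pi/2-\eta_n]$, where $2/T_n\le\eta_n\to0$.

REMARK 3.2 (The limit). The process $Z_{c,p}$ of ES is the integral of $\lambda(x)\{W_1(x_1)\,dx_2-W_2(x_2)\,dx_1\}$ clockwise along the boundary of $C_a$ in $(0,\infty)^2$. Substitute $x_j=r\ell_j(a)$ on the ray and $x_j=\ell_j(u)$ on the curve, and use $\ell_1'=-w_2\ell_1$ and $\ell_2'=w_1\ell_2$. This gives $Z^{\rm ang}$ and the absolutely continuous part of $Z^{\rm rad}$. The atom of $H$ at $-\infty$ gives their term $Z_d=-\Phi_p(\{0\})W_2(1)$.

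So (3.1) is their limit, except that at $\theta=\pi/2$ it includes the symmetric term $-\Phi_p(\{\pi/2\})W_1(1)$. This term is needed. For independent components, $p=\infty$ and integer $k$, we have $E|\hat\Phi_p(\pi/2)-2|=k/n$, so the limit at $\pi/2$ is zero when $k=o(n^{2/3})$. ES also assert that it is zero, but their displayed definition gives $W_1(1)$.

REMARK 3.3 (The bias condition). Conditions (3.6) and (3.8) of ES are (A) and (B) with $\kappa=1$. Their (3.11) and (4.10) further require $T_n\ge2/\eta_n$ and $T_n=2/\eta_n$, respectively, where $\eta_n=(k/n)^\omega$ and $0<\omega<1$. With $\kappa=1$ the bias is not controlled on a full neighborhood of $\{r\le1\}$, and Example 5.2 shows that the conclusions can then fail.

For the usual sequences $k$, however, *the printed conditions imply ours*. Suppose that $k_n$ is of the exact order of a regularly varying sequence with index below one. Take $m=\lfloor bn\rfloor$ with $b>0$ small. Then $k_m\asymp k_n$, and $L_n=(k_m/m)/(k_n/n)$ is bounded and, by the choice of $b$, eventually exceeds any prescribed constant. Inclusion of the domains of integration gives

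$$3\,\mathcal D_{L_nT/3}(3k_n/n)\le L_n\mathcal D_T(k_m/m).$$

Taking $T=m/k_m$ or $T=T_m$, the printed condition at sample size $m$ yields (A) or (B) at sample size $n$, with $\kappa=3$. The requirement $T_n\ge2/\eta_n$ is preserved once $L_n^{1-\omega}\ge3$.

**4. Imposing the moment constraints.** The measure $\hat Q_p=\hat\Phi_p/\hat\Phi_p(\pi/2)$ puts mass $1/N$ on each of the angles $\Theta_1,\dots,\Theta_N$ of the points counted in $\hat\Phi_p(\pi/2)$. The maximum empirical likelihood estimator $\tilde Q_p$ [see Owen (2001)] gives these angles the weights that solve

$$\text{maximize }\prod_ip_i\quad\text{subject to}\quad p_i\ge0,\quad\sum_ip_i=1,\quad\sum_ip_if(\Theta_i)=0. \tag{4.1}$$

In line with (2.3), $\tilde\Phi_p=\tilde Q_p/m_p(\tilde Q_p)$. The Lagrange equation of (4.1) is

$$\Psi_n(\mu):=\int\frac f{1+\mu f}\,d\hat Q_p=0,\qquad -1<\mu<1. \tag{4.2}$$

With $I(\theta)=\int_{[0,\theta]}f\,dQ_p$, define

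$$\beta_p=\frac{\alpha_p-\alpha_p(\pi/2)Q_p}{\Phi_p(\pi/2)},\qquad
\gamma_p=\beta_p+\frac{\int\beta_p\,df}{\sigma^2}\,I,\qquad
\delta_p=\frac{m_p(Q_p)\gamma_p-m_p(\gamma_p)Q_p}{m_p(Q_p)^2}.$$

THEOREM 4.1. *Assume (A). With probability tending to one, (4.2) has a unique root $\tilde\mu_n$, and the weights $\tilde p_i=1/[N\{1+\tilde\mu_nf(\Theta_i)\}]$ are the unique solution of (4.1). Moreover, in $D[0,\pi/2]$,*

$$\sqrt k(\tilde Q_p-Q_p)\xrightarrow{d}\gamma_p,\qquad \sqrt k(\tilde\Phi_p-\Phi_p)\xrightarrow{d}\delta_p. \tag{4.3}$$

THEOREM 4.2. *Assume (B). The same conclusions hold, with convergence in $D[\eta,\pi/2-\eta]$ for every $\eta\in(0,\pi/4)$.*

Theorem 4.2 of ES concerns the particular choice $T_n=2(n/k)^\omega$; here $T_n$ is arbitrary.

**5. Examples.** Nothing in this section is used in the proofs.

EXAMPLE 5.1 (Power bounds). If $\mathcal D_{1/t}(t)=O(t^\tau)$, then (A) holds whenever $k=o(n^{2\tau/(2\tau+1)})$. If $\mathcal D_T(t)=O(Tt)$, then (B) holds with $T_n=(n/k)^{1/2}$ whenever $k=o(n^{1/2})$. For the Cauchy distribution on the quadrant ($\tau=1$) and the mixture model of ES, these are exactly the ranges of $k$ given there.

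EXAMPLE 5.2 (The choice $\kappa=1$ fails for every $p$). Let $H$ have no atoms, and let $\varphi$ be even, continuous, positive exactly for $|u|<\log4$, and scaled so that $\int\ell_j^{-1}dH=1$. The margins of the restriction of $\Lambda$ to $[0,1]^2$ fall short of Lebesgue measure only on $[1/4,1]$. Adding the product of the two deficits, divided by their common mass, gives a copula density $q_0$ that equals $\lambda$ where $x_1\wedge x_2<1/4$.

Let $g_m$ vanish outside $(1,4)^2$, integrate to zero in each variable, and satisfy $|g_m|\le\lambda$ and $\int|g_m|=O(1/m)$. With $s_m=1/m!$,

$$q(x)=q_0(x)+\sum_{m\ge4}s_m^{-1}g_m(x/s_m)$$

is a copula density. For $s_{m+1}<t\le s_m$ we have $\mathcal D_{1/t}(t)=O(s_{m+1}/(mt))$. Hence $\mathcal D_{1/t}(t)\to0$ and (2.1) holds.

Put $n_m=m^2m!$ and $k=\lfloor ns_m\rfloor$ for $n_{m-1}<n\le n_m$. Then $m-2\le k\le m^2$, $\sqrt k\,\mathcal D_{n/k}(k/n)=O(1/m)$ and $\sqrt k(k/n)^\omega\to0$. Thus all printed hypotheses of Theorems 4.1 and 4.2 of ES hold.

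Along $n=n_m$ we have $\sqrt k=m$, and Lemma 6.1 below holds in case (A), for $\kappa=4$, with $\Lambda+g_m\,dx$ in place of $\Lambda$. Consequently Lemma 6.2 is unchanged, and the right-hand side of (6.3) gains the term $m\int_Ag_m$.

*Case $p<\infty$.* Choose closed intervals $B\subset(1,2^{1/p})$ and $B'\subset(3,4)$ of equal positive length, with $B$ so close to $2^{1/p}$ that $r>1$ on $B\times B'$. Let $\psi$ be a small multiple of $\mathbf 1_B-\mathbf 1_{B'}$, and put $g_m(x)=\psi(x_1)\psi(x_2)/m$. The extra term in (6.3) is uniformly $o(1)$. The bias term in (6.4), however, tends to $b(\theta)=\int_{C_a}\psi(x_1)\psi(x_2)\,dx$, to which only $B\times B$ contributes. The limit in (3.2) becomes $\alpha_p+b$.

*Case $p=\infty$.* Let $\psi$ be a small multiple of $\mathbf 1_{[2,5/2)}-\mathbf 1_{[5/2,3)}$, let $\chi=\mathbf 1_{(0,1]}-\mathbf 1_{(1,2]}$, and put $g_m(x)=\psi(x_1)\chi(m(x_2-1))$. Now only step A.2 of the proof changes. The limit of $\nu_n$ there gains the measure $\chi(z)\psi(x_1)\,dz\,dx_1$ on $\{u=-\log x_1\le\lim a_n\}$. By the proof of Lemma 6.4, the limit in (3.2) becomes $\alpha_p+\zeta b$, where $b(\theta)=\int_{\cot\theta}^\infty\psi$ and $\zeta=\int_0^{-W_2(1)}\chi$ has positive mean.

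In both cases $b$ is constant for $\tan\theta\ge2$ and is not identically zero on $\{1/4<\tan\theta<4\}$. By Section 7, the limit of $\sqrt k(\tilde Q_p-Q_p)$ along $n_m$ has as its mean a positive multiple of $b-c_1Q_p+c_2I$, for some constants $c_1,c_2$. Suppose this vanishes on $\{1/4<\tan\theta<4\}$. Differentiating on $\{2<\tan\theta<4\}$ gives $c_2f=c_1$ there. Then $c_1=c_2=0$, so $b$ vanishes, a contradiction. Since $\gamma_p$ is centered, (4.3) fails, also on $[\eta,\pi/2-\eta]$ for small $\eta$.

**6. Proof of Theorem 3.1.** Besides Lindeberg's theorem and Doob's inequality, we use four standard facts.

- (F1) Let $\Gamma_n$ be the empirical distribution function of $n$ independent uniform variables. The process $\sqrt k\{(n/k)\Gamma_n(ks/n)-s\}$ converges weakly to a Wiener process, in the supremum norm on compact intervals [Resnick (2007), Section 9.1]. Also, $\Gamma_n(t)/t$ is a reverse martingale [Shorack and Wellner (1986), Section 3.6].
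- (F2) A binomial variable $Y$ satisfies $\Pr(|Y-EY|>y)\le2\exp\{-y^2/(2EY+y)\}$ (Bernstein's inequality).
- (F3) If functions of the samples converge weakly to a separable limit, then copies of the samples and of the limit can be put on one probability space so that the convergence is almost sure [van der Vaart and Wellner (1996), 1.10.4–1.10.5].
- (F4) Let finite measures $\nu_n$ on a compact metric space converge weakly to $\nu_\infty$, and let $g_n,g$ be uniformly bounded Borel functions. Suppose that for $\nu_\infty$-almost every $y$, $y_n\to y$ implies $g_n(y_n)\to g(y)$. Then $\int g_n\,d\nu_n\to\int g\,d\nu_\infty$. After normalization, this is the extended continuous mapping theorem [van der Vaart and Wellner (1996), Theorem 1.11.1].

Write $\varepsilon=k^{-1/2}$ and $c=2^{-1/p}\kappa$, so that $(c-1)/\varepsilon\to\infty$. Let $K_n$ be the set of $a>-\infty$ that correspond to angles in $J_n$. With $V_{ij}=(n/k)\{1-F_j(X_{ij})\}$, put

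$$\mathbb L_n=\frac1k\sum_{i=1}^n\mathbf 1(V_i\in\cdot),\qquad \Lambda_n=E\,\mathbb L_n=\frac nkP\Bigl(\frac kn\,\cdot\Bigr),\qquad \mathbb W_n=\sqrt k(\mathbb L_n-\Lambda_n).$$

Define $h_{jn}(s)=\mathbb W_n(x_j\le s)/s$ on $(0,\infty]$; it vanishes for $s\ge n/k$. Since $Eh_{jn}(s)^2\le1/s$, (F1) and Doob's inequality give

$$\Pr\Bigl\{\sup_{s'\ge s}|h_{jn}(s')|>y\Bigr\}\le\frac1{sy^2}. \tag{6.1}$$

The map

$$x_j\mapsto\hat x_j=x_j\{1+\varepsilon h_{jn}(x_j)\}$$

is nondecreasing and almost surely sends $V_{ij}$ to $(n+1-R_{ij})/k$. Writing $(\hat r,\hat u)$ for the coordinates of $\hat x$, we therefore have

$$\hat\Phi_p(\theta)=\mathbb L_n(\hat r\le1,\ \hat u\le a). \tag{6.2}$$

Under (A), call every Borel subset of $\{r\le c\}$ *admissible*. Under (B), the admissible sets are the Borel subsets of $\{r\le c,\ |u|\le\log T_n\}$ and the rectangles $\{r\in B,\ u\le a\}$, where $B\subset(0,c]$ is an interval and $a\in K_n$. In both cases, Borel subsets of $\{r\le c,\ |u-a|\le\log2\}$ are admissible for finite $a\in K_n$.

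LEMMA 6.1. *Uniformly over admissible sets, $\Lambda_n(A)-\Lambda(A)=o(\varepsilon)$. Under (A), $H$ has no atoms.*

PROOF. Let $T=1/t_n$ under (A) and $T=T_n$ under (B). By scaling, the total variation of $\Lambda_n-\Lambda$ on $\kappa\mathcal L_T$ is $D=\kappa\mathcal D_T(t_n)=o(\varepsilon)$. This region contains $\{r\le c,\ |u|\le\log T\}$. The part of $\{r\le c\}$ outside the region lies in $S=(\kappa T,\infty]\times(0,\kappa]$ and its mirror image. Both measures give mass $s$ to $\{x_2\le s\}$ for $s\le\kappa$, so

$$|(\Lambda_n-\Lambda)(S\cap\{x_2\le s\})|\le D,\qquad s\le\kappa.$$

Under (A), $\kappa T=n/k$. Hence $\Lambda_n(S)=0$ and $\kappa H(\{-\infty\})\le\Lambda(S)\le D$. By symmetry both claims follow.

Under (B), consider $A=\{r\le s,\ u\le a\}$ with $s\le c$ and $a\in K_n$. On $S$ we have $u<a$ and $r\le x_2\le r(1+1/T)$. Thus $S\cap A$ differs from $S\cap\{x_2\le s\}$ by a subset of $\{s<x_2\le s+c/T\}$, which has mass at most $c/T=o(\varepsilon)$ under either measure. The mirror image of $S$ misses $A$ if $a<\infty$, and is treated like $S$ if $a=\infty$. Taking differences in $s$ finishes the proof. □

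LEMMA 6.2. *Let $\bar a$ be the point of $K_n$ nearest to $a$, with $\bar a=\infty$ for $a=\infty$. The three processes $\mathbb W_n(C_{\bar a})$, $a\in(-\infty,\infty]$, and $(1\wedge s)h_{jn}(s)$, $s\in(0,\infty]$, $j=1,2$, converge jointly and weakly in the supremum norm to $W_\Lambda(C_a)$ and $(1\wedge s)h_j(s)$.*

PROOF. Each of the last two processes converges by (F1), with (6.1) controlling large $s$. The sets $C_{\bar a}$ are nested, so the first process is distributed as the process in (F1) at time $\Lambda_n(C_{\bar a})$. By Lemma 6.1 this time tends to $H(a)$ uniformly. Each process is therefore asymptotically tight, and so is the triple.

For fixed $a$, eventually $\bar a=a$. The sets $C_a$ and $\{x_j\le s\}$, $s<\infty$, are relatively compact $\Lambda$-continuity sets, so the covariances converge by (2.1). The summands are bounded by $\varepsilon$, and Lindeberg's theorem gives the finite-dimensional limits. □

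A *box* is a subset of $\{r\le c\}$ obtained by restricting each of the four functions $r$, $u$ and $u\pm\varepsilon r^{-3/4}$ to an interval of $[-\infty,\infty]$. The next lemma is the law of large numbers for thin boxes.

LEMMA 6.3. *Uniformly over admissible boxes with $\Lambda(A)\le k^{-1/4}$,*

$$\sqrt k\,\mathbb L_n(A)=\sqrt k\,\Lambda(A)+o_p(1). \tag{6.3}$$

PROOF. The restriction of $\Lambda_n$ to $\{r\le c\}$ has mass at most $2\kappa$, and under it each of the four functions has an atomless distribution. Cut the range of each into $\lceil k\rceil$ intervals of equal mass. Unions of consecutive intervals define $O(k^8)$ grid boxes. Every box $A$ lies between grid boxes $A^-\subset A^+$, the first possibly empty, with $\Lambda_n(A^+\setminus A^-)=O(1/k)$. Hence

$$|\mathbb W_n(A)|\le\max_\pm|\mathbb W_n(A^\pm)|+O(\varepsilon).$$

For the boxes in the lemma, $\Lambda_n(A^\pm)\le2k^{-1/4}$ eventually, by Lemma 6.1. Fix $y>0$. By (F2), the probability that $|\mathbb W_n|>y$ on some grid box of at most this mass is $O(k^8\exp\{-y^2k^{1/4}/5\})\to0$. Finally, Lemma 6.1 lets us replace $\Lambda_n(A)$ by $\Lambda(A)$. □

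The last lemma is deterministic. It computes the net mass that a displacement carries across the line $z=0$.

LEMMA 6.4. *Let $Y$ be a closed interval in $[-\infty,\infty]$, and let finite measures $\nu_n$ on $[-M,M]\times Y$ converge weakly to $dz\,\nu(dy)$. Let $\xi_n$ be Borel functions with $|\xi_n|\le M$. Suppose that for $\nu$-almost every $y$ we have $\xi_n(z_n,y_n)\to\xi(y)$ whenever $y_n\to y$. Then*

$$\int\{\mathbf 1(z+\xi_n\le0)-\mathbf 1(z\le0)\}\,d\nu_n\to-\int\xi\,d\nu.$$

PROOF. Apply (F4) with $g(z,y)=\mathbf 1(z\le-\xi(y))-\mathbf 1(z\le0)$. The points with $z\in\{0,-\xi(y)\}$ form a null set, and $\int g(z,y)\,dz=-\xi(y)$. □

PROOF OF THEOREM 3.1. Under (A), all terms of (3.2) vanish at $\theta=0$, so it is enough to consider $a\in K_n$. Put

$$\Delta=\mathbf 1(\hat r\le1)-\mathbf 1(r\le1),\qquad \Delta_a=\mathbf 1(\hat u\le a)-\mathbf 1(u\le a).$$

By (6.2),

$$\begin{aligned}
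\sqrt k\{\hat\Phi_p(\theta)-\Phi_p(\theta)\}={}&\mathbb W_n(C_a)+\sqrt k(\Lambda_n-\Lambda)(C_a)+\sqrt k\int\Delta\Delta_a\,d\mathbb L_n\\
&+\sqrt k\int_{u\le a}\Delta\,d\mathbb L_n+\sqrt k\int_{r\le1}\Delta_a\,d\mathbb L_n.
\end{aligned} \tag{6.4}$$

By (F3), choose versions for which the convergence in Lemma 6.2 is almost sure. The sum of the first two terms is then $W_\Lambda(C_a)+o(1)$, uniformly on $K_n$. We show that the three integrals are uniformly close to $0$, $Z^{\rm rad}(a)$ and $Z^{\rm ang}(a)$. For the two involving $\Delta_a$ we may take $a$ finite, since $\Delta_\infty=0=Z^{\rm ang}(\infty)$.

Fix $\rho\in(0,1)$. Part A treats everything except the contribution of $\{r<\rho\}$ to the last integral, which is bounded in part B.

A. Every subsequence has a further subsequence along which the error in Lemma 6.3 tends to zero almost surely. To prove convergence in probability, we may thus fix an outcome at which this error tends to zero and $h_{jn}\to h_j$ uniformly on $[\rho,\infty]$. The rest of part A is deterministic.

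Since $x_j=r\ell_j(u)\ge r$, we have, uniformly for $\rho\le r\le2$,

$$\sqrt k(\hat u-u)=h_2(r\ell_2(u))-h_1(r\ell_1(u))+o(1),\qquad u\in\mathbb R, \tag{6.5}$$

$$\sqrt k(\hat r-r)=r\sum_jw_j(u)h_j(r\ell_j(u))+o(1),\qquad u\in[-\infty,\infty]. \tag{6.6}$$

For $p<\infty$, (6.6) follows from $(\hat r/r)^{-p}=\sum_jw_j(u)\{1+\varepsilon h_{jn}(x_j)\}^{-p}$ and $w_1+w_2=1$. For $p=\infty$ we claim it only for $u$ bounded away from $0$, where it follows from $\hat r=\hat x_1\wedge\hat x_2$.

For all $p$ and $u$, the ratio $\hat r/r$ lies between the two numbers $1+\varepsilon h_{jn}(x_j)$. So there is an $M$ such that, for large $n$, both displacements are at most $M\varepsilon$ in absolute value on $\{\rho\le r\le2\}$. As $\hat r$ is nondecreasing in $r$ for fixed $u$, the function $\Delta$ vanishes everywhere outside $\{|r-1|\le M\varepsilon\}$. The boxes in A.1–A.3 are eventually admissible and have $\Lambda$-measure $O(\varepsilon)$, so (6.3) applies to them.

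A.1. *The corner.* The product $\Delta\Delta_a$ vanishes outside the box $\{|r-1|\le M\varepsilon,\ |u-a|\le M\varepsilon\}$, whose $\Lambda$-measure is at most $4M^2\varepsilon^2\|\varphi\|_\infty$. By (6.3), the first integral term in (6.4) tends to zero uniformly.

A.2. *The side $r=1$.* It suffices to consider an arbitrary sequence $a_n\in K_n$, which we may take monotone by passing to a subsequence. The restriction of $H$ to $[-\infty,a_n]$ then converges in total variation to a measure $\nu\le H$.

Restrict $\sqrt k\,\mathbb L_n$ to $\{|r-1|\le M\varepsilon,\ u\le a_n\}$, and let $\nu_n$ be its image under $(r,u)\mapsto(z,u)$, where $z=(r-1)/\varepsilon$. For $|z|\le M$ and $y\in(-\infty,\infty]$, (6.3) and (2.2) give

$$\nu_n([-M,z]\times[-\infty,y])=(z+M)H(a_n\wedge y)+o(1).$$

Thus $\nu_n\to dz\,\nu(du)$ weakly. Apply Lemma 6.4 with $\xi_n=\sqrt k(\hat r-r)$ and, by (6.6), $\xi(u)=\sum_jw_j(u)h_j(\ell_j(u))$. The exceptional point $u=0$ for $p=\infty$ is $\nu$-null. We obtain

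$$\sqrt k\int_{u\le a_n}\Delta\,d\mathbb L_n\to-\int\xi\,d\nu=\lim_nZ^{\rm rad}(a_n).$$

A.3. *The side $u=a$.* Let $a_n\in K_n$ be finite with $a_n\to a\in[-\infty,\infty]$. Restrict $\sqrt k\,\mathbb L_n$ to $\{\rho\le r\le1,\ |u-a_n|\le M\varepsilon\}$, and let $\nu_n$ be its image under $(r,u)\mapsto(z,r)$, where $z=(u-a_n)/\varepsilon$. By (6.3) and (2.2),

$$\nu_n([-M,z]\times[\rho,y])=(y-\rho)\int_{-M}^z\varphi(a_n+\varepsilon z')\,dz'+o(1).$$

Since $\varphi$ is continuous on $[-\infty,\infty]$, we get $\nu_n\to\varphi(a)\,dz\,dr$ weakly. Lemma 6.4, with $\xi_n=\sqrt k(\hat u-u)$ and (6.5), yields

$$\sqrt k\int_{\rho\le r\le1}\Delta_{a_n}\,d\mathbb L_n\to\varphi(a)\int_\rho^1\{h_1(r\ell_1(a))-h_2(r\ell_2(a))\}\,dr.$$

The right-hand side is continuous in $a$ on the compact set $[-\infty,\infty]$, so the convergence is uniform on $K_n$. As $\rho\downarrow0$, it tends uniformly to $Z^{\rm ang}(a)$, because $\sup_{s\ge r}|h_j(s)|=O(r^{-3/4})$.

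B. *Small radii.* Let $G_{n,\rho}$ be the event that $\sup_{s\ge r}|h_{jn}(s)|\le r^{-3/4}/4$ for all $r\le\rho$ and $j=1,2$. Applying (6.1) for each block $2^{-m-1}\rho<r\le2^{-m}\rho$ gives

$$1-\Pr(G_{n,\rho})\le64\sum_{m\ge0}(2^{-m}\rho)^{1/2}=O(\sqrt\rho).$$

The points with $r<k^{-3/5}$ are negligible, since $E\sqrt k\,\mathbb L_n(r<k^{-3/5})\le4k^{-1/10}$.

For $k^{-3/5}\le r\le\rho$ we have $\varepsilon r^{-3/4}\le k^{-1/20}$. On $G_{n,\rho}$, the bound $|\log(1+y)|\le2|y|$ for $|y|\le1/2$ then gives $|\hat u-u|\le\varepsilon r^{-3/4}$. Such a point can have $\Delta_a\ne0$ only if it lies in

$$\{k^{-3/5}\le r\le\rho,\ \ u-\varepsilon r^{-3/4}\le a\le u+\varepsilon r^{-3/4}\}.$$

For large $n$ this is an admissible box, of $\Lambda$-measure at most $8\|\varphi\|_\infty\rho^{1/4}\varepsilon$. By Lemma 6.3, on $G_{n,\rho}$,

$$\sup_{a\in K_n}\sqrt k\int_{r<\rho}|\Delta_a|\,d\mathbb L_n\le8\|\varphi\|_\infty\rho^{1/4}+o_p(1).$$

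Letting $n\to\infty$ and then $\rho\downarrow0$ proves (3.2). □

**7. Proofs of Theorems 4.1–4.2.** We prove both theorems together. By the subsequence criterion we may assume that (3.2) holds almost surely, and we fix an outcome.

The quotient rule gives $\beta_n:=\sqrt k(\hat Q_p-Q_p)=\beta_p+o(1)$ uniformly on $J_n$. The complement of $J_n$ has length $o(k^{-1/2})$ and $|\beta_n|\le\sqrt k$, so also $\beta_n\to\beta_p$ in $L_1[0,\pi/2]$. For Lipschitz $g$, integration by parts gives

$$\sqrt k\int_{[0,\theta]}g\,d(\hat Q_p-Q_p)=g(\theta)\beta_n(\theta)-\int_0^\theta\beta_n\,dg.$$

Taking $g=f$ and $g=f^2$, and using $\beta_n(\pi/2)=0$, we get

$$\sqrt k\int f\,d\hat Q_p\to-\int\beta_p\,df,\qquad \int f^2d\hat Q_p\to\sigma^2,\qquad \sup_{\theta\in J_n}\Bigl|\int_{[0,\theta]}f\,d\hat Q_p-I(\theta)\Bigr|\to0. \tag{7.1}$$

In particular, $\Psi_n$ is continuous and strictly decreasing on $(-1,1)$ for large $n$. Put $z_0=-\sigma^{-2}\int\beta_p\,df$. For fixed $z\in\mathbb R$,

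$$\sqrt k\,\Psi_n(\varepsilon z)=\sqrt k\int f\,d\hat Q_p-z\int\frac{f^2}{1+\varepsilon zf}\,d\hat Q_p\to\sigma^2(z_0-z).$$

The limit changes sign at $z_0$. Hence (4.2) eventually has exactly one root $\tilde\mu_n$, and $\sqrt k\,\tilde\mu_n\to z_0$.

The weights $\tilde p_i$ are positive and satisfy $\sum_i\tilde p_if(\Theta_i)=0$ and $\sum_i\tilde p_i\{1+\tilde\mu_nf(\Theta_i)\}=1$. They are therefore feasible in (4.1). Any feasible weights satisfy

$$N^{-1}\sum_ip_i/\tilde p_i=\sum_ip_i\{1+\tilde\mu_nf(\Theta_i)\}=1.$$

The inequality of arithmetic and geometric means gives $\prod_ip_i\le\prod_i\tilde p_i$, with equality only if $p_i=\tilde p_i$ for all $i$.

Thus $d\tilde Q_p=d\hat Q_p/(1+\tilde\mu_nf)$. By (7.1), uniformly on $J_n$,

$$\sqrt k\{\tilde Q_p(\theta)-Q_p(\theta)\}=\beta_n(\theta)-\sqrt k\,\tilde\mu_n\int_{[0,\theta]}\frac f{1+\tilde\mu_nf}\,d\hat Q_p=\gamma_p(\theta)+o(1).$$

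As for $\beta_n$, this convergence also holds in $L_1$. Since $m_p$ is a bounded linear functional on $L_1$, we have $\sqrt k\{m_p(\tilde Q_p)-m_p(Q_p)\}\to m_p(\gamma_p)$. The quotient rule now gives $\sqrt k(\tilde\Phi_p-\Phi_p)=\delta_p+o(1)$ uniformly on $J_n$. Under (A) we have $J_n=[0,\pi/2]$, and under (B) the set $J_n$ eventually contains $[\eta,\pi/2-\eta]$. □

## REFERENCES

de Carvalho, M., Oumow, B., Segers, J. and Warchoł, M. (2013). A Euclidean likelihood estimator for bivariate tail dependence. *Comm. Statist. Theory Methods* **42** 1176–1192.

Einmahl, J. H. J., de Haan, L. and Piterbarg, V. I. (2001). Nonparametric estimation of the spectral measure of an extreme value distribution. *Ann. Statist.* **29** 1401–1423.

Einmahl, J. H. J. and Khmaladze, E. V. (2011). Central limit theorems for local empirical processes near boundaries of sets. *Bernoulli* **17** 545–561.

Einmahl, J. H. J. and Segers, J. (2009). Maximum empirical likelihood estimation of the spectral measure of an extreme-value distribution. *Ann. Statist.* **37** 2953–2989. arXiv:0812.3485.

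de Haan, L. and Resnick, S. I. (1977). Limit theory for multivariate sample extremes. *Z. Wahrsch. Verw. Gebiete* **40** 317–337.

Huber, P. J. (1964). Robust estimation of a location parameter. *Ann. Math. Statist.* **35** 73–101.

Khmaladze, E. V. and Weil, W. (2008). Local empirical processes near boundaries of convex bodies. *Ann. Inst. Statist. Math.* **60** 813–842.

Lhaut, S. and Segers, J. (2023). An asymptotic expansion of the empirical angular measure for bivariate extremal dependence. arXiv:2305.16733.

Lhaut, S. and Segers, J. (2024). Testing parametric models for the angular measure for bivariate extremes. arXiv:2411.12673.

Owen, A. B. (2001). *Empirical Likelihood*. Chapman & Hall/CRC, Boca Raton, FL.

Resnick, S. I. (2007). *Heavy-Tail Phenomena: Probabilistic and Statistical Modeling*. Springer, New York.

Shorack, G. R. and Wellner, J. A. (1986). *Empirical Processes with Applications to Statistics*. Wiley, New York.

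van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.
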